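\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Ree}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Rees algebras of monomial almost complete intersections]
{The depth of Rees algebras of monomial almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
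\keywords{Rees algebra, almost Cohen--Macaulay, monomials, lattice polytopes,
Betti numbers, Sylvester forms}

\begin{abstract}
We determine all possible depths of the Rees algebra of a monomial almost
complete intersection of codimension $g\geq 2$ in $n$ variables. They are the
integers from $\max\{g,\,n+g+2-2^g\}$ to $n+1$. Thus the almost
Cohen--Macaulay property, known in finite colength, fails whenever
$3\le g<n$, and the defect can be exponential in $g$. The main tools are a
filtration of the Rees algebra and a doubling construction for lattice
polytopes. In finite colength we also express the Betti numbers of the Rees
algebra through those of one monomial ideal, decide when it is
Cohen--Macaulay, and show that its minimal equations need not be Sylvester
forms of one another.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to find how far the Rees algebra of a monomial almost
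complete intersection can be from Cohen--Macaulay, with no restriction on the
codimension, the number of variables or the exponents.

Let $R=k[x_1,\ldots,x_n]$, where $k$ is any field. A \emph{monomial almost
complete intersection} is an ideal $I\subset R$ of codimension $g$ minimally
generated by $g+1$ monomials; we always take $g\geq 2$. Write
$\Ree(I)=R[It]=S/\cI$, where $S$ is a polynomial ring over $R$ in $g+1$
variables and $\cI$ is the \emph{Rees ideal}. Depth is taken at the ideal of
all variables, so that
\[
\dim\Ree(I)=n+1,\qquad \depth\Ree(I)=n+g+1-\pd_S\Ree(I).
\]
The algebra is \emph{almost Cohen--Macaulay} if its depth is at least $n$.

Hong, Simis and Vasconcelos conjectured that this is so when $I$ has finite
colength, that is, when $g=n$ \cite[Conjecture 4.15]{HSV}. The case $n=2$
follows from Rossi--Swanson \cite{RS}. Simis and Toh\u{a}neanu
\cite[Theorems 2.5, 2.7 and 2.14]{ST} proved the conjecture for binary
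monomials of equal degree and for $(x^a,y^a,z^a,(xyz)^b)$, showing at the same
time that $\cI$ is generated by the syzygies and by iterated Sylvester forms.
With Burity they extended the ternary result to $n$ variables \cite{BST}, and
Lin and Shen then proved the full conjecture \cite{LS}. For $n=2$ the minimal
resolution of $\Ree(I)$ is known \cite{CD,IOSS}. Recently Ramirez \cite{Ra}
obtained the Rees equations of every monomial ideal as iterated Sylvester
forms, and gave an algorithm for the minimal equations of an almost complete
intersection of finite colength.

Our main result removes the hypothesis of finite colength and is optimal for
every pair $(n,g)$.

\smallskip
$\bullet$ (any codimension) The values taken by $\depth\Ree(I)$ are exactly
the integers $\delta$ with
\[
\max\{g,\;n+g+2-2^g\}\le\delta\le n+1
\]
(Theorem~\ref{main}).

\smallskip
For $g=n$ the lower bound is the theorem of Lin and Shen. For $3\le g<n$ it is
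less than $n$, so the conjectured statement does not extend to any such pair,
even if $R/I$ is Cohen--Macaulay. The term involving $2^g$ comes from the bound
$\pd\le 2^g-1$ of Peeva and Sturmfels \cite{PS} for lattice ideals of
codimension $g$, an algebraic counterpart of the theorem of Doignon and Scarf
\cite{Do,Sc} on lattice points. The substance of our theorem is that this
general bound is attained inside such a narrow class. We also prove the
following.

\smallskip
$\bullet$ (finite colength) The Betti numbers of $\Ree(I)$ are those of a
monomial ideal in $n+1$ variables, up to an explicit correction. The algebra
is Cohen--Macaulay if and only if the relation type is $2$, and this can be
read off the exponents (Theorem~\ref{artin}).

$\bullet$ (Sylvester forms) If $g$ of the generators of $I$ are pairwise
coprime, then every step in the iteration can be taken with respect to a
regular sequence. However, redundant intermediate equations are unavoidable
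already for $n=3$ (Proposition~\ref{sylv} and Example~\ref{gap}).

\smallskip
The first section sets up two tools. One is the filtration of $\Ree(I)$ by the
powers of one generator. It is a coarse version of the Gr\"obner degeneration
in \cite{BST,LS}, and the idea of singling out that generator is taken from
there. The other is a construction of polytopes with many facets, one lattice
point on each facet, and no other lattice points. It resembles the deformed
products of \cite{AZ}. The second section treats, in this order, the case of
finite colength, the main theorem, and the Sylvester forms.

\section{General methods}

For an integer vector $c$ we write $c=c_+-c_-$ for its decomposition into
positive and negative parts. The sum of the coordinates of a vector $c$ is
$|c|$, and $e_r$ is the $r$th unit vector.

\subsection{Filtering by one generator}

Let $u_1,\ldots,u_g,f\in R$ be nonconstant monomials, $J=(u_1,\ldots,u_g)$ and
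$I=(J,f)$. Present $\Ree(I)$ over $S=R[y_1,\ldots,y_g,w]$ by
$y_r\mapsto u_rt$, $w\mapsto ft$. We use the monomials of $R[t]$ as
multidegrees, and write $\beta_h$ for Betti numbers.

Let $\Delta_\gamma$ be the simplicial complex generated by the supports of the
monomials of $S$ that map to $\gamma$. For a monomial ideal $\cN\subset R[w]$
and a monomial $\mu$, let $K^\mu$ consist of the sets $F$ of variables such
that $\mu/\prod_{v\in F}v\in\cN$. By \cite[Theorems 9.2 and 1.34]{MS}, for
$h\geq1$,
\begin{equation}\label{hochster}
\beta_{h,\gamma}(\Ree(I))=\dim\widetilde H_{h-1}(\Delta_\gamma;k),\qquad
\beta_{h,\mu}(R[w]/\cN)=\dim\widetilde H_{h-2}(K^\mu;k).
\end{equation}
We recall the bound of Peeva and Sturmfels together with its short proof.

\begin{Lemma}[\cite{PS}]\label{PSbound}
One has $\pd_S\Ree(I)\le 2^g-1$.
\end{Lemma}

\begin{proof}
The exponent vectors of the monomials mapping to $\gamma$ lie in one coset of
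a lattice $\Lambda$ of rank $g$. If two of them are congruent modulo
$2\Lambda$, their midpoint is another one, and its support is the union of the
two supports. Hence $\Delta_\gamma$ has at most $2^g$ facets. By the nerve
theorem it has no homology in degrees $\geq 2^g-1$. Now apply
\eqref{hochster}.
\end{proof}

Set $A=\Ree(J)$, $F_j=\sum_{i=0}^jA\cdot(ft)^i$ and
$\cG=\bigoplus_{j\geq0}F_j/F_{j-1}$. Then $\cG$ is the quotient of $S$ by the
ideal of the leading forms of $\cI$ with respect to the degree in $w$. In
particular $\cG$ and $\Tor^S(\cG,k)$ have, besides the multigrading, a grading
by the degree in the $y$'s.

Filter the Koszul complex of $\Ree(I)$ on the variables of $S$, giving weight
one to $w$ and its Koszul symbol and weight zero to the others. The associated
graded complex is the Koszul complex of $\cG$. The spectral sequence is finite
in each multidegree and its differentials lower the weight. This gives the
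following form of consecutive cancellation (cf.\ \cite{Pe}).

\begin{quote}
$(*)$ The multigraded Betti numbers of $\Ree(I)$ are obtained from those of
$\cG$ by cancelling pairs of classes. A pair consists of a class in some
homological degree $h+1$ and a class in homological degree $h$ of the same
multidegree and of strictly larger $y$-degree.
\end{quote}

Each $F_j$ is spanned by monomials. Moreover, for a monomial $\mu t^m\in A$,
the product $\mu t^m(ft)^j$ lies in $A\cdot(ft)^{j-i}$ exactly when
$\mu f^i\in J^{m+i}$. Therefore $F_j/F_{j-1}\simeq A/\mathfrak a_j$, where
\begin{equation}\label{aj}
\mathfrak a_j=\operatorname{span}_k\{\mu t^m\in A \;:\;
\mu f^i\in J^{m+i}\text{ for some }1\le i\le j\}.
\end{equation}

\begin{Lemma}\label{coprime}
If $f$ is coprime to every $u_r$, then $\depth\Ree(I)\geq\depth\Ree(J)$.
\end{Lemma}

\begin{proof}
Here $\mathfrak a_j=JA$ for $j\geq1$, so there is an exact sequence
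\[
0\to (A/JA)[w]\xrightarrow{\,w\,}\cG\to A\to0 .
\]
Since $A/A_+=R$ and $\depth A\le n+1$, we have $\depth A_+\geq\depth A$. As
$JA\simeq A_+$, it follows that $\depth A/JA\geq\depth A-1$. Hence
$\depth\cG\geq\depth A$, and $(*)$ concludes the proof.
\end{proof}

For the rest of this subsection \emph{the $u_r$ are pairwise coprime}. Then
$A=R[y]/\cK$, where $\cK=(u_ry_s-u_sy_r)_{r<s}\subset R[y]$. For $c\in\ZZ^g$
define $\lambda(c)\in\ZZ^n$ by $u^c/f^{|c|}=x^{\lambda(c)}$. Writing $f=x^b$,
this means
\[
\lambda_l(c)=a_lc_r-b_l|c|
\]
if $x_l$ occurs in $u_r$ with exponent $a_l>0$, and $\lambda_l(c)=-b_l|c|$ if
$x_l$ occurs in no $u_r$. Set
\[
N_j=\sum_{i=1}^j(J^i:f^i),\qquad
\cN=\sum_{j\geq1}N_jw^j\subset R[w],\qquad Q=R[w]/\cN .
\]
The ideal $\cN$ is generated by the monomials $M_c$ below, which are the
leading forms of the Rees equations $H_c$:
\[
M_c=x^{\lambda(c)_+}w^{|c|},\qquad H_c=M_c-x^{\lambda(c)_-}y^c
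\qquad(0\neq c\in\NN^g).
\]
Since $u_1,\ldots,u_g$ is a regular sequence,
\begin{equation}\label{colon}
J^{|\alpha|+i}:u^\alpha=J^i\qquad(\alpha\in\NN^g).
\end{equation}
Applying this to $x^{\lambda(c)_+}f^{|c|}u^{c_-}\in(u^{c_+})$, we see that the
same formula for $M_c$ gives
\begin{equation}\label{allc}
M_c\in\cN\quad\text{for every }c\in\ZZ^g\text{ with }|c|>0 .
\end{equation}
For $\sigma\subset\{1,\ldots,g\}$ put $u_\sigma=\prod_{r\in\sigma}u_r$.

\begin{Proposition}\label{degen}
With this notation, the following hold.
\begin{enumerate}
\item[{\rm(a)}] The ideal $\cI$ is generated by $\cK$ and by one $H_c$ for each
minimal generator $M_c$ of $\cN$. These $H_c$ are part of a minimal generating
set.
\item[{\rm(b)}] $\Tor^S(\cG,k)$ is the direct sum of $\Tor^{R[w]}(Q,k)$, which
has $y$-degree $0$, and of a space with basis
$\epsilon_{\sigma,i},\epsilon'_{\sigma,i}$, where $1\le i<|\sigma|$. Both
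classes have $y$-degree $i$. Their homological degrees are $|\sigma|-1$ and
$|\sigma|$, and their multidegrees are $u_\sigma t^i$ and $u_\sigma ft^{i+1}$,
respectively.
\item[{\rm(c)}] $\pd_S\Ree(I)\le n+1$, and $\beta_h(\Ree(I))=\beta_h(Q)$ for
$h\geq g+2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{aj} and \eqref{colon} we have $\mathfrak a_j=N_jA$. Hence
$\cG=S/(\cK,\cN)$.

(a) The leading forms of the listed equations generate $(\cK,\cN)$, so the
equations generate $\cI$. Setting the $y$'s equal to zero maps $\cI$ onto
$\cN$ and $H_c$ to $M_c$, which gives the second assertion.

(b) Since $\cK\subset JR[y]\subset N_1R[y]$, there is an exact sequence of
$S$-modules
\[
0\to\cK\to Q[y]\to\cG\to0,
\]
where $w$ acts as zero on $\cK$. The classes in $\Tor^S(Q[y],k)$ have
$y$-degree $0$ and those in $\Tor^S(\cK,k)$ have positive $y$-degree. Thus
\[
\Tor^S_h(\cG,k)\simeq\Tor^{R[w]}_h(Q,k)\oplus\Tor^S_{h-1}(\cK,k).
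\]
The minimal $S$-resolution of $\cK$ is the tensor product of its
Eagon--Northcott resolution over $R[y]$ with the Koszul complex on $w$. Its
basis has the stated degrees.

(c) The classes of positive $y$-degree have homological degree at most
$g\le n$, and $\pd Q\le n+1$. Both assertions follow from $(*)$.
\end{proof}

When $g=n$, the generators in (a) are those found in \cite[Section 2]{LS}.

\subsection{Lattice polytopes with an axis}

By Proposition~\ref{degen}(c), small depth comes from socle elements of $Q$.
We shall obtain these from the following objects.

\begin{Definition}
A \emph{frame} in $\ZZ^g$ is a finite set $V\subset\ZZ^g$ together with real
linear forms $\phi_v$, $v\in V$, such that
\[
P=\{\xi\in\RR^g:\phi_v(\xi)\le\phi_v(v)\text{ for all }v\in V\}
\]
is bounded, $P\cap\ZZ^g=V$, and $\phi_v(v')<\phi_v(v)$ for all $v'\neq v$ in
$V$.

The frame is \emph{axial} if there are linear forms $s,z_1,\ldots,z_g$ with
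$z_1+\cdots+z_g=0$, and two points $v_-,v_+\in V$, such that, up to positive
factors,
\[
\phi_{v_\pm}=\pm s,\qquad \phi_v=z_{r(v)}+\kappa_vs\quad(v\neq v_\pm)
\]
for some indices $r(v)$ and real numbers $\kappa_v$.
\end{Definition}

\emph{A frame remains a frame when $V$ is kept fixed and the forms are
slightly perturbed.} Indeed, boundedness means that
$\max_v\phi_v(\xi)\geq\varepsilon\|\xi\|$ for some $\varepsilon>0$. The
perturbed polytopes therefore stay in a fixed ball, and the conditions on the
finitely many lattice points of that ball are strict inequalities.

In an axial frame, boundedness also implies that $(z_1,\ldots,z_g)$ is
injective on $\ker s$. So it maps $\ker s$ isomorphically onto the hyperplane
of vectors with coordinate sum zero. If $g\geq2$, every index $r$ occurs as
some $r(v)$. Otherwise $P$ would be unbounded in the direction in $\ker s$
along which all $z_i$ with $i\neq r$ equal $-1$.

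\begin{Lemma}\label{doubling}
For $g\geq1$ and $2g\le p\le2^g$ there is an axial frame in $\ZZ^g$ with $p$
points.
\end{Lemma}

\begin{proof}
For $g=1$ take $V=\{0,1\}$, $s(\xi)=\xi$ and $z_1=0$. Starting from an axial
frame with $p$ points in $\ZZ^g$, we construct one with $p+e$ points in
$\ZZ^{g+1}$, for any $2\le e\le p$. This gives the whole range by induction.

After perturbing $s$, we may assume that it is injective on $V$. Put
$\psi_v=\phi_v$ for $v\ne v_-$, and $\psi_{v_-}=z_1+\kappa_{v_-}s$ with
$\kappa_{v_-}\ll0$. The last form is a positive multiple of a small
perturbation of $-s$, so the $\psi_v$ also make $V$ a frame.

Fix $U\subset V\setminus\{v_-\}$ with $e-1$ elements. For $v\in U$ let
\[
h(v)=\lfloor-Cs(v)^2\rfloor,\qquad
L_v(\xi)=h(v)-\rho_v\bigl(s(\xi)-s(v)\bigr),
\]
where $C\gg0$ and $\rho_v$ is a generic real number close to $2Cs(v)$. Strict
concavity of the parabola gives $L_v(v')>h(v')$ for $v'\in U\setminus\{v\}$.
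Genericity gives $L_v(v')\notin\ZZ$ for $v'\in V\setminus\{v\}$. Thus
$L=\min_{v\in U}L_v$ equals $h$ on $U$ and takes no integer value on
$V\setminus U$. Set
\[
q(v)=\lceil L(v)\rceil-1\quad(v\neq v_-),\qquad
q(v_-)=\lceil L(v_-)\rceil-2 .
\]
Using coordinates $(\xi,\tau)$ on $\RR^{g}\times\RR$, consider the following
set $V'$ of $p+e$ lattice points and the attached forms:
\[
\begin{array}{llll}
\text{(i)} & (v,q(v)),\ v\in V, & \text{with} & \psi_v-\eta_v\tau;\\[2pt]
\text{(ii)} & (v,q(v)+1),\ v\in U, & \text{with} & \tau+\rho_vs;\\[2pt]
\text{(iii)} & (v_-,q(v_-)+1), & \text{with} & -s+\eta_0\tau.
\end{array}
\]

\smallskip
{\sc Claim 1:} This is a frame whenever $\eta_0$ and all $\eta_v$ are positive
and small enough.

\smallskip
We first check that each inequality is strict at the other points of $V'$. The
inequality (i) attached to $v$ is strict over every $v'\neq v$ because
$\eta_v$ is small, and at $(v,q(v)+1)$ because $\eta_v>0$. The same reasoning
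applies to (iii), as $s(v')>s(v_-)$ for $v'\neq v_-$. The inequality (ii)
attached to $v$ reads $\tau\le L_v(\xi)$. It is strict at the other points
because $q<L$ on $V$, $q(v_-)+1<L(v_-)$, and $q(v')+1=h(v')<L_v(v')$ for
$v'\in U\setminus\{v\}$.

Conversely, let $(\xi,\tau)$ satisfy all the inequalities. Then
$\tau\le L(\xi)$, so (i) yields
\begin{equation}\label{small}
\max_{v\in V}\bigl(\psi_v(\xi)-\psi_v(v)\bigr)\le
C'\,(1+\|\xi\|)\max_{v\in V}\eta_v ,
\end{equation}
with $C'$ independent of the $\eta$'s. The left side is at least
$\varepsilon\|\xi\|$ minus a constant. Hence, for small $\eta$'s, $\xi$ lies in
a ball that does not depend on them. As $\tau$ is bounded above by (ii) and
below by (i), the new polyhedron is bounded.

At the finitely many lattice points of the ball that are not in $V$, the left
side of \eqref{small} is positive. So for small $\eta$'s a lattice point
$(\xi,\tau)$ of the polyhedron has $\xi=v\in V$. Then (i) gives
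$\tau\geq q(v)$. If $v\in U$, then (ii) gives $\tau\le q(v)+1$, and if $v=v_-$
the same follows from (iii). For the remaining $v$, (ii) gives $\tau\le q(v)$,
since $L(v)\notin\ZZ$. Thus $(\xi,\tau)\in V'$.

\smallskip
{\sc Claim 2:} The $\eta$'s can be chosen so that the frame is axial.

\smallskip
Take $0<\eta_0\ll\eta\ll1$, $\eta_{v_+}=\eta_0$, and
$\eta_v=\eta+\kappa_v\eta_0$ for $v\neq v_+$. Put
\[
s'=s-\eta_0\tau,\qquad z'_r=z_r-\eta\tau\quad(r\le g),\qquad
z'_{g+1}=g\eta\tau .
\]
The $z'_r$ add up to zero. The form (i) is $s'$ for $v=v_+$ and is
$z'_{r(v)}+\kappa_vs'$ otherwise, where $r(v_-)=1$. The form (iii) is $-s'$.
The form (ii) equals $(1+\rho_v\eta_0)\tau+\rho_vs'$, which is a positive
multiple of $z'_{g+1}$ plus a multiple of $s'$.
\end{proof}

The next step makes the forms of an axial frame into exponents of monomials.

\begin{Lemma}\label{realize}
Let $g\geq2$ and $2g\le n+2\le 2^g$. There is a frame in $\ZZ^g$ with $n+2$
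points whose forms are $|c|$, $-|c|$ and
\[
a_lc_{r(l)}-b_l|c|\qquad(1\le l\le n),
\]
where $0<b_l<a_l$ are integers and every index in $\{1,\ldots,g\}$ is some
$r(l)$.
\end{Lemma}

\begin{proof}
Take an axial frame with $n+2$ points and perturb it so that $s$, the $z_r$ and
the $\kappa_v$ are rational. Define $p_1,\ldots,p_g\in\ker s$ by
$z_r(p_i)=\delta_{ri}-1/g$. After dividing all $z_r$ and $\kappa_v$ by a
positive integer, we may assume that the $p_i$ are integral. The matrix $\Pi$
with columns $p_i$ is singular. Write $\Pi=G_1DG_2$, with
$G_1,G_2\in GL_g(\ZZ)$ and $D$ diagonal with a zero on the diagonal. If $E$ is
the permutation matrix of a $g$-cycle, then $\det(mD+E)=\pm1$ for every integer
$m$. So, with $B=G_1EG_2$,
\[
A_m:=m\Pi+B\in GL_g(\ZZ).
\]
We change lattice coordinates by $\xi=A_mc$ and let $m\to\infty$.

Let $\omega$ be the vector with $s(\omega)=1$ and $z_r(\omega)=0$ for all $r$.
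Put $\gamma=A_m^{-1}\omega$ and $\Gamma=\gamma_1+\cdots+\gamma_g$. Applying $s$
and $z_r$ to $A_m\gamma=\omega$ gives
\[
s(B\gamma)=1,\qquad \gamma_r-\Gamma/g=-z_r(B\gamma)/m=O(\|\gamma\|/m).
\]
By the first equation $\|\gamma\|$ is bounded away from zero. By the second, so
is the absolute value of $\Gamma$ for large $m$, and
$\theta_r:=\gamma_r/\Gamma$ tends to $1/g$.

Consider the linear forms
\[
s'=|c|/\Gamma,\qquad z'_r=m(c_r-\theta_r|c|)
\]
as functions of $\xi$. At $\omega$ they take the values $1$ and $0$. At
$\frac1mA_m(e_i-e_g)$, for $i<g$, they take the values $0$ and
$\delta_{ri}-\delta_{rg}$. These $g$ vectors converge to the basis
$\omega,p_1-p_g,\ldots,p_{g-1}-p_g$, on which $s$ and $z_r$ take those same
values. Hence $s'\to s$ and $z'_r\to z_r$. For large $m$ the forms $\pm s'$ and
\[
z'_{r(v)}+\kappa_vs'
=m\Bigl(c_{r(v)}-\bigl(\theta_{r(v)}-\tfrac{\kappa_v}{m\Gamma}\bigr)|c|\Bigr)
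\]
therefore make $V$ a frame. The coefficient $\theta_{r(v)}-\kappa_v/(m\Gamma)$
is rational and tends to $1/g$, so it eventually lies in $(0,1)$. Rescaling by
positive factors gives the required forms. (If $\Gamma<0$, the points $v_-$ and
$v_+$ exchange roles.)
\end{proof}

\section{Monomial almost complete intersections}

Let $I$ be a monomial almost complete intersection of codimension $g$. Join two
of its generators by an edge when they have a common variable. The resulting
graph has no two disjoint edges, since otherwise $I$ would lie in an ideal
generated by at most $g-1$ variables. Apart from isolated vertices, it is
therefore a star or a triangle (cf.\ \cite{KTY}). So one of the following
holds.

\smallskip
$\bullet$ \emph{Star type:} $I=(u_1,\ldots,u_g,f)$ with the $u_r$ pairwise
coprime.

$\bullet$ \emph{Triangle type:} all but three of the generators are coprime to
every other generator.

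\smallskip
For ideals of star type we keep the notation of Proposition~\ref{degen}.

\subsection{The case of finite colength}

Here $I$ is of star type, with $g=n$, $u_r=x_r^{a_r}$, $f=x^b$ and
$0\le b_r<a_r$. The set $T=\{r:b_r>0\}$ has $\nu\geq2$ elements.

\begin{Theorem}\label{artin}
Let $I=(x_1^{a_1},\ldots,x_n^{a_n},x^b)$ be as above.
\begin{enumerate}
\item[{\rm(a)}] The Betti numbers of the Rees algebra are given by
\begin{multline*}
\sum_h\beta_h(\Ree(I))Z^h=\sum_h\beta_h(Q)Z^h
+(1+Z)\sum_{p=2}^n(p-1)\binom np Z^{p-1}\\
-Z^{\nu-1}(1+Z)^{n-\nu+2}.
\end{multline*}
\item[{\rm(b)}] The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\Ree(I)$ is Cohen--Macaulay;
\item[{\rm(ii)}] $\cI$ is generated in degrees at most $2$ in $y,w$;
\item[{\rm(iii)}] either $2b_r\geq a_r$ for at least two indices $r$, or
$\nu=2$ and $2b_r\le a_r$ for all $r$.
\end{enumerate}
In all other cases $\depth\Ree(I)=n$.
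\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By Proposition~\ref{degen}(b), the first two terms on the right count the
Betti numbers of $\cG$. We determine the cancellations in $(*)$.

The classes $\epsilon_{\sigma,i},\epsilon'_{\sigma,i}$ have pairwise distinct
multidegrees. So a cancelling pair consists of one of them and a class of $Q$
in the next higher homological degree. A class of $Q$ in degree $x^qw^j$ has
multidegree $x^qf^jt^j$. Hence $\epsilon_{\sigma,i}$ or $\epsilon'_{\sigma,i}$
can cancel only if $f^i$ divides $u_\sigma$. Assume this, so that
$T\subset\sigma$, and put $X=\{x_r:r\in\sigma\}$.

\smallskip
{\sc Claim 1:} If $i=1$, both classes cancel.

\smallskip
By \eqref{hochster}, it suffices to show that $\Delta_\gamma$ is contractible
for $\gamma=u_\sigma t$ and for $\gamma=u_\sigma ft^2$. Let $\Delta_0$ be
generated by $X$ and the sets $(X\setminus\{x_r\})\cup\{y_r\}$, $r\in\sigma$.
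It arises from the simplex $X$ by attaching cones over nonempty faces, so it is
contractible.

The monomials mapping to $u_\sigma t$ are $wu_\sigma/f$ and the
$y_ru_\sigma/u_r$. Their complex is $\Delta_0$ with one more cone, over $X$,
and is contractible.

The monomials mapping to $u_\sigma ft^2$ are the products of the previous ones
with $w$, and the $y_ry_sfu_\sigma/(u_ru_s)$ with $r\neq s$ in $\sigma$. The
former generate the cone over $\Delta_0$ with apex $w$. The latter generate a
cone with apex $x_l$, for any $l\in T$. This second cone avoids $w$ and
contains $\Delta_0$: take $r,s\in T$ to obtain $X$, and $s\in T\setminus\{r\}$
to obtain $(X\setminus\{x_r\})\cup\{y_r\}$. The two cones thus meet in
$\Delta_0$, and their union is contractible.

\smallskip
{\sc Claim 2:} If $i\geq2$, neither class cancels.

\smallskip
Put $\mu=(u_\sigma/f^i)w^i$. By \eqref{hochster}, it suffices to show that
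\[
\widetilde H_{|\sigma|-2}(K^\mu)=0,\qquad
\widetilde H_{|\sigma|-1}(K^{w\mu})=0 .
\]
The complex $K^\mu$ is generated by the supports of the quotients $\mu/M_c$,
where $c\in\NN^n$ and $M_c$ divides $\mu$. Such a $c$ has $|c|\le i$, is
supported in $\sigma$, and satisfies $c_ra_r\le a_r-(i-|c|)b_r$ for
$r\in\sigma$. So it is a $0$--$1$ vector, and there are two possibilities.

If $|c|=i$, then $\mu/M_c$ involves neither $w$ nor any $x_r$ with $c_r=1$. Its
support has at most $|\sigma|-2$ elements. If $|c|<i$, then $c$ is supported in
$\sigma\setminus T$, and the support of $\mu/M_c$ contains $w$ and omits some
$x_s$ with $s\in\sigma\setminus T$.

The supports of the second kind, if there are any, generate a cone. This cone
contains all faces with $|\sigma|-1$ vertices, which gives the first vanishing.
The description also shows that $X\setminus\{x_r\}\notin K^\mu$ for $r\in T$.
Hence $(X\setminus\{x_r\})\cup\{w\}\notin K^{w\mu}$. So $K^{w\mu}$, whose
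vertices lie in $X\cup\{w\}$, does not contain the boundary of that simplex.
This gives the second vanishing.

\smallskip
Each $\sigma\supset T$ therefore removes $Z^{|\sigma|-1}(1+Z)^2$. Summing over
$\sigma$ proves (a).

\smallskip
(b) By Proposition~\ref{degen}(c) the depth is at least $n$, and it is $n+1$
exactly when $\beta_{n+1}(\Ree(I))=0$. By (a),
\[
\beta_{n+1}(\Ree(I))=\dim_k\soc Q-1=\sum_{j\geq1}\dim_k\soc(N_{j+1}/N_j)-1 .
\]
Here $N_1=(x_r^{a_r-b_r})_r$, and $N_2$ is generated by $N_1$ and the monomials
\begin{equation}\label{N2}
x_r^{(a_r-2b_r)_+}x_s^{(a_s-2b_s)_+},\qquad r\neq s\text{ in }T .
\end{equation}
Thus $R/N_1$ is Artinian Gorenstein and $N_2\neq N_1$, so the term $j=1$ equals
one. All the modules $N_{j+1}/N_j$ have finite length. Hence (i) holds if and
only if $N_j=N_2$ for all $j\geq2$. By Proposition~\ref{degen}(a) this is (ii).

We compare this condition with (iii). If $2b_r\geq a_r$ for two indices, then
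$N_2=R$ and the condition holds. Suppose from now on that there is at most one
such index.

Let $\nu\geq3$, say $1,2,3\in T$. The monomial
$\prod_{r\le3}x_r^{(a_r-3b_r)_+}$ belongs to $N_3$ but not to $N_1$. Nor is it
divisible by a monomial \eqref{N2}, because each of these has a positive
exponent $a_r-2b_r$, which exceeds $(a_r-3b_r)_+$. So $N_3\neq N_2$.

Let $T=\{1,2\}$ and $2b_1>a_1$, so that $2b_2<a_2$. Then
$N_2=(N_1,x_2^{a_2-2b_2})$ does not contain
$x_1^{(2a_1-3b_1)_+}x_2^{(a_2-3b_2)_+}\in N_3$.

Finally, let $T=\{1,2\}$ and $2b_r\le a_r$ for $r=1,2$. We show that
$x^{\lambda(c)_+}\in N_2$ for every nonzero $c\in\NN^n$. This is clear if
$c_r>0$ for some $r\notin T$. Otherwise, if $c_1=c_2$, then $\lambda(c)$ is a
positive integer multiple of $\lambda(e_1+e_2)$. If, say, $c_1>c_2$, then
$|c|-1\le2(c_1-1)$ and
\[
\lambda_1(c)-(a_1-b_1)=(c_1-1)a_1-(|c|-1)b_1\geq0 ,
\]
so $x^{\lambda(c)_+}\in N_1$.
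\end{proof}

For uniform exponents $a_r=a$, $b_r=b$ and $n\geq3$, condition (iii) becomes
$a\le2b$, the criterion proposed in \cite[Conjecture 2.12]{ST}. For
$I=(x_1^d,x_2^d,x_1x_2^{d-1})$ one has $\cN=w\bigl(x_2,(x_1,w)^{d-1}\bigr)$.
Part (a) then gives the Betti numbers $1,\,d+1,\,2d-2,\,d-2$, in agreement with
\cite[Proposition 1.3]{ST}.

\subsection{Arbitrary codimension}

We come to the main result.

\begin{Theorem}\label{main}
Let $2\le g\le n$. Every monomial almost complete intersection
$I\subset k[x_1,\ldots,x_n]$ of codimension $g$ satisfies
\[
\max\{g,\;n+g+2-2^g\}\le\depth\Ree(I)\le n+1 .
\]
Every integer in this range is the depth of $\Ree(I)$ for some such $I$, which
can be taken of star type with $R/I$ Cohen--Macaulay.

In particular, the Rees algebras of all such ideals are almost Cohen--Macaulay
if and only if $g=2$ or $g=n$. For fixed $g$, the largest value of
$\dim\Ree(I)-\depth\Ree(I)$ is $2^g-g-1$.
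\end{Theorem}

\begin{proof}
In terms of $h=\pd_S\Ree(I)$, the range is
\[
g\le h\le\min\{n+1,\;2^g-1\}.
\]
The first inequality holds because $\cI$ has codimension $g$, and
$h\le2^g-1$ is Lemma~\ref{PSbound}. For the star type, $h\le n+1$ by
Proposition~\ref{degen}(c). For the triangle type, Lemma~\ref{PSbound} shows
that the Rees algebra of the three distinguished generators has depth at least
$(n+3)-3=n$. Adjoining the other generators one at a time and applying
Lemma~\ref{coprime}, we get $\depth\Ree(I)\geq n\geq g$, that is, $h\le n+1$.

We turn to the existence statement.

\smallskip
{\sc Claim:} If $2\le g\le n\le2^g-2$, there is an ideal of star type and
codimension $g$ in $n$ variables for which $\soc Q\neq0$.

\smallskip
Suppose first that $n+2\geq2g$. Take a frame as in Lemma~\ref{realize} and set
\[
u_r=\prod_{r(l)=r}x_l^{a_l},\qquad f=\prod_{l=1}^nx_l^{b_l}.
\]
The $u_r$ are nonconstant and pairwise coprime. Since $0<b_l<a_l$ and $g\geq2$,
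the ideal $I=(u_1,\ldots,u_g,f)$ is minimally generated by these monomials and
has codimension $g$. The forms of the frame are $\pm|c|$ and
$\lambda_1,\ldots,\lambda_n$.

Translate the frame so that the point attached to $-|c|$ is the origin. Let
$v_*$ and $v_l$ be the points attached to $|c|$ and $\lambda_l$. Put $j=|v_*|$
and $q_l=\lambda_l(v_l)$. The strict inequalities in the definition of a frame
give
\[
q_l\geq1,\qquad 0<|v_l|<j,\qquad
\lambda_l(v)\le q_l-1\quad(v\in V,\ v\neq v_l).
\]
Consider the monomial
\[
\mu=w^{j-1}\prod_{l=1}^nx_l^{q_l-1}.
\]
If some generator $M_c$ of $\cN$ divided $\mu$, then $0<|c|<j$ and
$\lambda_l(c)<q_l$ for all $l$. This would make $c$ an interior lattice point
of $P$, and there is none. So $\mu\notin\cN$. On the other hand, $M_{v_l}$
divides $x_l\mu$ and $M_{v_*}$ divides $w\mu$. By \eqref{allc}, $\mu$ is a
nonzero element of $\soc Q$, and it is divisible by $w$.

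Suppose next that $n+2<2g$. Put $g'=n+2-g$, so that $2\le g'<g$. Apply the
previous case in codimension $g'$ with $2g'-2=n-(g-g')$ variables. Then adjoin
$g-g'$ new variables to the ring and use them as additional generators $u_r$.
This adds to $\cN$ only the products of the new variables with $w$, so $\mu$
remains a nonzero socle element. The claim is proved.

\smallskip
Now let $h$ be in the range above. Adjoining variables to $R$ does not change
the projective dimension of the Rees algebra, so it is enough to find an
example in at most $n$ variables. For $h=g$ and $h=g+1$,
Theorem~\ref{artin}(b) provides, respectively,
\[
(x_1^2,x_2^2,x_3,\ldots,x_g,x_1x_2)\quad\text{and}\quad
(x_1^3,x_2^3,x_3,\ldots,x_g,x_1^2x_2).
\]
For $h\geq g+2$, apply the claim with $h-1$ variables. Then $Q$ is a quotient
of a polynomial ring in $h$ variables and has nonzero socle, so
$\beta_h(Q)\neq0$. Proposition~\ref{degen}(c) gives $\pd_S\Ree(I)=h$.

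In all these examples $f=f_1\cdots f_g$ with $f_r$ a proper divisor of $u_r$.
Hence $J:f=(u_1/f_1,\ldots,u_g/f_g)$ and $J:(J:f)=\bigcap_r(J,f_r)=I$. Thus $I$
is linked to a complete intersection, and $R/I$ is Cohen--Macaulay.

The last two assertions follow by inspecting the range.
\end{proof}

By the theorem, an example that is not almost Cohen--Macaulay needs at least
four variables. Here is one that can be checked by hand.

\begin{Example}
Let $J=(x_1^3x_2^3,\,x_3^3,\,x_4^4)$, $f=x_1^2x_2x_3x_4$ and $I=(J,f)$, so that
$n=4$ and $g=3$. For $i=1,2,3$ the monomial $x_2^2f^i$ is not in $J^i$, whereas
\[
x_1x_2^2f\in J,\quad x_2^2x_3f^2\in J^2,\quad
x_2^3f^3\in J^3,\quad x_2^2x_4f^3\in J^3,\quad x_2^2f^4\in J^4 .
\]
So $x_2^2w^3$ is a nonzero socle element of $Q$. By
Proposition~\ref{degen}(c), $\Ree(I)$ has depth $3$, while its dimension is
$5$.
\end{Example}

\subsection{Sylvester forms}

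Let $I$ be of star type, and let $d,e\in\NN^g$ be nonzero. Consider the coprime
monomials
\[
\alpha=\gcd\bigl(x^{\lambda(d)_+},x^{\lambda(e)_-}\bigr),\qquad
\beta=\gcd\bigl(x^{\lambda(d)_-},x^{\lambda(e)_+}\bigr).
\]
Then
\[
\begin{bmatrix}H_d\\H_e\end{bmatrix}=
\begin{pmatrix}
M_d/\alpha&-x^{\lambda(d)_-}y^d/\beta\\
-x^{\lambda(e)_-}y^e/\alpha&M_e/\beta
\end{pmatrix}
\begin{bmatrix}\alpha\\\beta\end{bmatrix}.
\]
The determinant of this matrix is the \emph{Sylvester form} of $H_d,H_e$ with
respect to $(\alpha,\beta)$. It equals $H_{d+e}$, because
$\alpha\beta\,x^{\lambda(d+e)_\pm}=x^{\lambda(d)_\pm}x^{\lambda(e)_\pm}$.

This identity is a case of \cite[Theorem 3.2]{Ra}, where $\alpha$ or $\beta$
may be $1$. We call the Sylvester form \emph{proper} if $\alpha,\beta\neq1$,
that is, if $\alpha,\beta$ is a regular sequence. This is the situation of the
mapping cone construction in \cite[Lemma 1.2]{ST}.

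\begin{Proposition}\label{sylv}
Let $c\in\NN^g$ be such that $M_c$ is a minimal generator of $\cN$. Then $H_c$
is the last term of a chain that starts with a syzygy form $H_{e_r}$, and in
which each further term is a proper Sylvester form of the preceding term and a
syzygy form. Consequently, $\cI$ is generated by the syzygy forms and by
iterated proper Sylvester forms.
\end{Proposition}

\begin{proof}
Start with any $e_r\le c$. It suffices to show that, if $0\le d\le c$ and
$d\neq0,c$, there is an index $r$ such that $d+e_r\le c$ and the Sylvester form
of $H_d,H_{e_r}$ is proper.

Neither $M_{c-d}$ nor $M_d$ divides $M_c$. So there are indices $l,l'$ with
\[
\lambda_l(c-d)>0>\lambda_l(d),\qquad \lambda_{l'}(d)>0>\lambda_{l'}(c-d).
\]
The first pair of inequalities shows that $x_l$ divides some $u_r$ and that
\[
\frac{d_r}{|d|}<\frac{b_l}{a_l}<\frac{c_r-d_r}{|c-d|}\le1 .
\]
Hence $d+e_r\le c$ and $\lambda_l(e_r)>0$, so $x_l$ divides $\beta$. If
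$x_{l'}$ divided the same $u_r$, the second pair would give
$d_r/|d|>(c_r-d_r)/|c-d|$, a contradiction. Moreover $b_{l'}>0$, because
$\lambda_{l'}(c-d)<0$. Thus $\lambda_{l'}(e_r)=-b_{l'}<0$, and $x_{l'}$ divides
$\alpha$.

The last assertion follows from Proposition~\ref{degen}(a).
\end{proof}

In the families treated in \cite{ST,BST}, each nonlinear minimal equation is a
Sylvester form of two other minimal equations. This stronger property fails in
general, even for ternary ideals of finite colength.

\begin{Example}\label{gap}
Let $I=(x_1^7,\,x_2^5,\,x_3^8,\,x_1^3x_2x_3^3)$. One checks that
\[
x_1f^{16}\in J^{16},\qquad x_2f^{14}\in J^{14},\qquad x_3f^5\in J^5 .
\]
Hence $(x_1,x_2,x_3)\subset N_{16}$. Since
$\frac37+\frac15+\frac38=1+\frac1{280}$, we have $f^j\in J^j$ if and only if
the fractional parts satisfy
\[
\Bigl\{\frac{3j}7\Bigr\}+\Bigl\{\frac j5\Bigr\}+\Bigl\{\frac{3j}8\Bigr\}
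\le\frac j{280}.
\]
For $0<j<35$ the right side is less than $1/8$. All three fractional parts
would then have to vanish, which is impossible. For $j=35$ the inequality
holds. Therefore
\[
N_{16}=\cdots=N_{34}=(x_1,x_2,x_3),\qquad N_{35}=R .
\]
By Proposition~\ref{degen}(a), $\cI$ has one minimal equation of degree $35$ in
$y,w$, namely $w^{35}-x_3y_1^{15}y_2^7y_3^{13}$, and all the others have degree
at most $16$. Degrees add when a Sylvester form is taken with respect to a pair
of elements of $R$. So in no minimal homogeneous generating set is the equation
of degree $35$ such a Sylvester form of two other members.
\end{Example}

\begin{Remark}
(a) The extremal ideals in Theorem~\ref{main} come from an approximation
argument, and we have not estimated their exponents.

(b) Theorem~\ref{artin}(a) reduces the Betti numbers of $\Ree(I)$ to those of
$Q$. As Example~\ref{gap} shows, the latter depend on the arithmetic of the
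fractions $b_r/a_r$, and we do not claim a closed formula for them.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AZ} N. Amenta and G. M. Ziegler, Deformed products and maximal shadows
of polytopes, Contemp. Math. {\bf 223} (1999), 57--90.

\bibitem{BST} R. Burity, A. Simis and \c{S}. O. Toh\u{a}neanu, On a conjecture
of Vasconcelos via Sylvester forms, J. Symbolic Comput. {\bf 77} (2016),
39--62; arXiv:1410.1210.

\bibitem{CD} T. Cortadellas Ben\'{\i}tez and C. D'Andrea, The Rees algebra of a
monomial plane parametrization, J. Symbolic Comput. {\bf 70} (2015), 71--105.

\bibitem{Do} J.-P. Doignon, Convexity in cristallographical lattices, J.
Geometry {\bf 3} (1973), 71--85.

\bibitem{HSV} J. Hong, A. Simis and W. V. Vasconcelos, Extremal Rees algebras,
J. Commut. Algebra {\bf 5} (2013), 231--267.

\bibitem{IOSS} R. Iglesias, M. Orth, E. S\'aenz-de-Cabez\'on and W. M. Seiler,
On the minimal free resolution of the Rees algebra of tri-generated bivariate
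monomial ideals, arXiv:2401.11558.

\bibitem{KTY} K. Kimura, N. Terai and K. Yoshida, Arithmetical rank of
squarefree monomial ideals of small arithmetic degree, J. Algebraic Combin.
{\bf 29} (2009), 389--404.

\bibitem{LS} K.-N. Lin and Y.-H. Shen, On the conjecture of Vasconcelos for
Artinian almost complete intersection monomial ideals, Nagoya Math. J.
{\bf 243} (2021); arXiv:1902.03068.

\bibitem{MS} E. Miller and B. Sturmfels, {\sc Combinatorial Commutative
Algebra}, Graduate Texts in Math. {\bf 227}, Springer, New York, 2005.

\bibitem{Pe} I. Peeva, Consecutive cancellations in Betti numbers, Proc. Amer.
Math. Soc. {\bf 132} (2004), 3503--3507.

\bibitem{PS} I. Peeva and B. Sturmfels, Syzygies of codimension 2 lattice
ideals, Math. Z. {\bf 229} (1998), 163--194.

\bibitem{Ra} J. J. Ramirez, The Rees algebra of a monomial ideal,
arXiv:2612.15850.

\bibitem{RS} M. E. Rossi and I. Swanson, Notes on the behavior of the
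Ratliff--Rush filtration, Contemp. Math. {\bf 331}, Amer. Math. Soc., 2003.

\bibitem{Sc} H. E. Scarf, An observation on the structure of production sets
with indivisibilities, Proc. Nat. Acad. Sci. U.S.A. {\bf 74} (1977),
3637--3641.

\bibitem{ST} A. Simis and \c{S}. O. Toh\u{a}neanu, The ubiquity of Sylvester
forms in almost complete intersections, Collect. Math. {\bf 66} (2015), 1--31.
Numbering refers to the May 2014 version, arXiv:1405.0531.

\end{thebibliography}

\end{document}
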